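\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{dfn}{Definition}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\feas}{\mathbf{FEAS}_\R}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\qed}{$\blacksquare$}
\newcommand{\dia}{$\diamond$}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1:} }

\begin{document}
\title{Real Feasibility for Any Fixed Number of Terms,\\
All Coefficients, and Almost All Supports}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
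Bihan, Rojas, and Stella showed that, for fixed $n$, real roots of an integer
polynomial with $n$-dimensional support and at most $n+2$ terms can be detected
in polynomial time. We treat any fixed number of terms, and also systems. Our
deterministic algorithm is always correct, and it runs in polynomial time for
{\bf every} choice of integer coefficients once the support avoids a fixed thin
set. Among supports of degree at most $D$, this set has density
$O(D^{-1+\eps})$, or $O(D^{-2+\eps})$ for one univariate polynomial. The
algorithm rests on a new Diophantine theorem: away from the point
$(1,\ldots,1)$, a system with $L$-bit data can be nearly singular only if the
maximal minors of its exponent matrix satisfy one of $L^{O(1)}$ linear
equations. The proof combines Ax's theorem with o-minimal point counting.
Polynomial time for all supports remains open.
\end{abstract}

\section{Introduction and Main Results}
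The real feasibility problem, $\feas$, asks whether given polynomials with
integer coefficients have a common real root. When the polynomials are sparse
and their exponents are written in binary, the general algorithms of real
algebraic geometry take exponential time even in one variable. Bihan, Rojas,
and Stella \cite[Thm.~1]{brs04,brs09} studied a single $n$-variate polynomial
with $m$ terms and $n$-dimensional support. They proved that $\feas$ is in
$\mathbf{P}$ when $n$ is fixed and $m\leq n+2$, and is $\mathbf{NP}$-hard when
$n$ varies and $m$ may reach $n+n^\eps$. Their upper bound applies Baker's
Theorem to a discriminant that is a binomial, and this structure is lost at
$n+3$ terms.

We extend the upper bound to every fixed number of terms, and to systems, at
the price of a thin set of supports. No coefficient vector is excluded.

\begin{dfn}
A {\bf shape} is an integer $n\geq 1$ together with a partition of
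$[m]:=\{1,\ldots,m\}$ into blocks $B_1,\ldots,B_k$, where $p:=m-k\geq n$. A
system of this shape is
\[ F=(f_1,\ldots,f_k),\qquad f_i(x)=\sum_{j\in B_i}c_jx^{a_j},\]
with $c_j\in\Z\setminus\{0\}$, $a_j\in\Z^n_{\geq 0}$, and the $a_j$ distinct
within each block. It has {\bf height at most $2^L$} if all $|c_j|$ and all
entries of the $a_j$ are at most $2^L$.

Let $b(j)$ be the least index in the block of $j$. The {\bf difference matrix}
$A$ of $F$ is the $n\times p$ matrix with columns $a_j-a_{b(j)}$, for
$j\neq b(j)$, and $D(A)$ is the largest absolute value of its entries. A
{\bf minor equation} is a non-trivial homogeneous linear equation, with
constant real coefficients, in the $n\times n$ minors of $A$. \dia
\end{dfn}

If each $f_i$ begins with a constant term, then $A$ just lists the other
exponents. For $n=1$ a minor equation defines a hyperplane in $\R^p$. All
running times below count bit operations.

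\begin{thm}\label{thm:main}
Fix a shape. There are a constant $C$ and a deterministic algorithm that
decides, for every $F$ of this shape, whether $F$ has a root in $\R^n_+$, in
$(\R^*)^n$, and in $\R^n$, with the following properties.
\begin{enumerate}
\item For each $L\geq 2$ there is a list of at most $L^C$ minor equations such
that the algorithm takes time $O(L^C)$ on every $F$ of height at most $2^L$
whose difference matrix satisfies none of them.
\item For each $\eps>0$ there is a set $\cE_\eps\subset\Z^{n\times p}$, with
only $O(D^{np-1+\eps})$ elements $A$ such that $D(A)\leq D$, for which the
algorithm runs in polynomial time on all $F$ with $A\notin\cE_\eps$. The
coefficients are arbitrary.
\item Suppose $n=k=1$ and $m\geq 4$. Then the list in {\rm (1)} can be replaced
by at most $L^C$ linear subspaces of codimension $2$, and the count in
{\rm (2)} by $O(D^{m-3+\eps})$.
\item Suppose $n=k=1$ and $D\geq m$. Let the support consist of $0$ and a
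uniformly random $(m-1)$-subset of $[D]$. Let an adversary who sees the support
choose coefficients of absolute value at most $2^\tau$. Then the expected
running time is polynomial in $\tau+\log D$.
\end{enumerate}
\end{thm}

\begin{ex}
Assertion (1) also applies to families of supports of density zero. Consider
\[ c_1+c_2x+c_3x^t+c_4x^{t^2}+c_5x^{t^3},\qquad t\geq 2.\]
A minor equation holds for at most three values of $t$. The proof of
Assertion (2) therefore gives a set of integers, with $O(T^\eps)$ elements
below $T$, such that for $t$ outside this set real roots can be detected in
time polynomial in $\log t+\log\max_j|c_j|$, for all nonzero integers
$c_1,\ldots,c_5$. \dia
\end{ex}

\begin{rem}
The closest earlier result beyond $n+2$ terms that we know of is due to
Bastani, Hillar, Popov, and Rojas \cite{bhpr}. They count the real roots of
univariate tetranomials quickly for every support and for most coefficient
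vectors, in a log-uniform sense, and extend their method to $(n+3)$-nomials.
Theorem \ref{thm:main} reverses the quantifiers and allows any fixed number of
terms.

In the worst case, Rojas \cite{rojas} counts real roots of square systems
supported on circuits, for fixed $n$. Koiran \cite{koiran} proves a root
separation bound for trinomials and lists tetranomials as open. For univariate
polynomials of degree $D$ with a fixed number of $\tau$-bit coefficients,
Sagraloff \cite{sagraloff} isolates the real roots with polynomially many
arithmetic operations, but with $\tilde{O}(D\tau)$ bit operations.

Assertion (4) gives the average-case half of the Univariate Threshold
Conjecture of \cite{brs04} for uniformly random exponents, however the
coefficients are distributed. \dia
\end{rem}

\begin{rem}
The statement one would most like is Theorem \ref{thm:main} with no exceptional
supports. {\bf We do not prove this}, even for tetranomials. There,
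Assertion (3) leaves $L^{O(1)}$ exceptional supports up to translation and
scaling, and codimension $3$ would leave none. For one polynomial with at most
$n+2$ terms, \cite{brs04} already has no exceptions.

A proof of Schanuel's conjecture was announced by OpenAI in December 2026 (see
\cite[Rem.~1]{lawton}). We do not use it. The conjecture is qualitative,
whereas our approach needs lower bounds that are uniform in the exponents and
coefficients. \dia
\end{rem}

\subsection{How Close Can an Integer System Be to a Singular One?}
Numerical methods decide feasibility quickly unless $F$ nearly has a degenerate
root. We measure this in logarithmic coordinates, after dividing each $f_i$ by
its largest monomial. Write $|\cdot|$ for the Euclidean norm and
$\one:=(1,\ldots,1)$.

\begin{dfn}
For $z\in\R^n$ and $j\in B_i$, put
$w_j(z):=c_j\exp\left(a_j\cdot z-\max_{l\in B_i}a_l\cdot z\right)$. Let
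$v(z)\in\R^k$ have entries $\sum_{j\in B_i}w_j(z)$, and let $M(z)$ be the
$k\times n$ matrix with rows $\sum_{j\in B_i}w_j(z)a_j^T$. We call $F$
{\bf $\eta$-singular at $z$} if $|v(z)|\leq\eta$ and
$|\lambda^TM(z)|\leq\eta$ for some unit vector $\lambda\in\R^k$. \dia
\end{dfn}

Classical elimination bounds involve precision polynomial in the degree, hence
exponential in $L$. Our second main result replaces this by polynomial
precision.

\begin{thm}\label{thm:dioph}
Fix a shape. There is a constant $C$ such that, for each $L\geq 2$, some list
of at most $L^C$ minor equations has the following property. If $F$ has height
at most $2^L$ and $A$ satisfies no equation in the list, then $F$ is not
$2^{-L^C}$-singular at any $z$ with $|z|\geq 2^{-L}$. If also $F(\one)\neq 0$,
then $F$ is not $2^{-L^C}$-singular at any $z$.
\end{thm}

The point $z=0$ must be set aside, because a degenerate root at $\one$ is a
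rational linear condition on the coefficients. The list is needed too, and it
must have polynomial length.

\begin{ex}
Let $n=k=1$, $m\geq 3$, and let $L$ be large. For coprime
$1\leq r<r'\leq L/2$, the trinomial
$\varphi(y):=(r'-r)-r'(2y)^r+r(2y)^{r'}$ has a double root at $1/2$. Take
$1\leq e\leq 2^{L/2}$ and distinct $a_4,\ldots,a_m\in[2^{L-1},2^L]$. Then
$\varphi(x^e)+x^{a_4}+\cdots+x^{a_m}$ is $2^{-L^C}$-singular at
$z=-(\log 2)/e$, since the added terms are doubly exponentially small there.
These supports lie in the hyperplane $r'a_2=ra_3$, and any other hyperplane
contains an exponentially small fraction of them. So the list in Theorem
\ref{thm:dioph} must contain all these hyperplanes, whose number is of order
$L^2$. \dia
\end{ex}

The proof treats coefficients and exponents together as one integer point.
Nearly singular systems are integer points in a very thin set, so they lie on a
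hypersurface of low degree. We repeat this inside the hypersurface. Ax's
Theorem shows that the descent can stop only on a variety where a minor
equation holds.

The interpolation step follows Bombieri and Pila \cite{bp}, Pila and Wilkie
\cite{pw}, Wilkie \cite{wilkie}, and above all Binyamini, Novikov, and Zak
\cite{bnz}. Rational points near a definable set were counted by Habegger
\cite{habegger}. Pairing point counting with functional transcendence is the
strategy of Pila and Zannier \cite{pz}, and Binyamini \cite{binyamini} gave
quantitative versions for foliations. That Ax's Theorem controls generic real
powers is an idea of Bays, Kirby, and Wilkie \cite{bkw}.

Section \ref{sec:back} collects our tools, Section \ref{sec:proofs} proves the
two theorems, and Section \ref{sec:interp} proves the interpolation lemma.

\section{Background and Ancillary Results}\label{sec:back}
Throughout, $s\geq 2$ and $L\geq 2$ are integers. The shape and all ambient
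dimensions are fixed. Constants, including those implicit in $O(\cdot)$ and
$\poly(\cdot)$, depend only on them (and on $\eps$ in Assertions (2) and (3)).

A semi-algebraic set has {\bf complexity at most $s$} if it is defined by sign
conditions on at most $s$ integer polynomials, each of degree at most $s$ and
with coefficients at most $2^s$ in absolute value. We use three standard facts
\cite[Chs.~5, 11, 14]{bpr}, \cite[Ch.~9]{bcr}.
\begin{itemize}
\item[(S1)] A fixed first-order formula, applied to sets of complexity at most
$s$, defines a set of complexity $\poly(s)$. Such sentences can be decided in
time $\poly(s)$.
\item[(S2)] A set of complexity at most $s$ is a union of $\poly(s)$ cells of
complexity $\poly(s)$. A $d$-dimensional {\bf cell} is a connected
semi-algebraic analytic manifold that some coordinate projection maps
isomorphically onto an open subset of $\R^d$.
\item[(S3)] A bounded subset of $\R$ of complexity at most $s$ lies in
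$[-2^{s+1},2^{s+1}]$.
\end{itemize}

We also need sets defined using logarithms. Binyamini and Vorobjov \cite{bv}
filter the restricted sub-Pfaffian sets by format and degree (see
\cite[Secs.~2--3]{bnz}). We call such a set {\bf tame of degree $s$} if its
degree is at most $s$ and its format is bounded by a constant. Tame sets belong
to an o-minimal structure, and they have the following properties.
\begin{itemize}
\item[(T1)] A set defined by sign conditions on $s$ real polynomials of degree
at most $s$ is tame of degree $\poly(s)$. The graph of $\exp$ over a compact
interval is tame of degree $O(1)$. Neither bound depends on the real constants
involved.
\item[(T2)] A fixed first-order formula, applied to tame sets of degree $s$,
defines a tame set of degree $\poly(s)$. A tame set of degree $s$ has
$\poly(s)$ connected components. Any coordinate projection of it has a section
whose graph is tame of degree $\poly(s)$.
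\item[(T3)] \cite[Lemma 1]{bnz} Let $Y\subset[0,1]^d$ be tame of degree $s$ and
of dimension less than $d$. Given an integer $r\geq 1$ and $0<\delta<1$, there
are $\poly(s,r,|\log\delta|)$ maps $(0,1)^{d-1}\to Y$ of class $C^r$, with all
derivatives of order at most $r$ bounded by $1$, such that every point of $Y$
is within $\delta$ of one of their images in the sup norm.
\end{itemize}

\begin{lemma}\label{lem:thick}
If $X\subset[-2^s,2^s]^d$ is tame of degree $\poly(s)$ and $0<\delta\leq 1$,
then $\vol(X+[-\delta,\delta]^d)\leq\vol(X)+2^{O(s)}\delta$.
\end{lemma}

\noindent{\bf Proof:} Thicken $X$ in one coordinate direction at a time. By
(T2), each line in that direction meets the current set in $\poly(s)$
intervals, and each interval grows by at most $2\delta$. \qed

\begin{lemma}\label{lem:interp}
For each $d\geq 1$ there is a constant $C$ with the following property. If
$X\subset[-2^s,2^s]^d$ is tame of degree $s$ and $\vol(X)\leq 2^{-s^C}$, then
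some nonzero integer polynomial of degree at most $s^C$, with coefficients at
most $2^{s^C}$ in absolute value, vanishes on $X\cap\Z^d$.
\end{lemma}

We postpone the proof to Section \ref{sec:interp}. The second of the next two
theorems is needed only for Assertion (3) of Theorem \ref{thm:main}.

\pf{Ax's Theorem \cite[Thm.~3]{ax}} {\em Let $y_1,\ldots,y_r$, with $r\geq 1$,
be real analytic functions on an interval, no non-trivial rational linear
combination of which is constant. Then the $y_i$ and $e^{y_i}$ generate a field
of transcendence degree at least $r+1$ over $\R$.}

\pf{Baker's Theorem (see \cite{bw})} {\em Let $r,r'$ be positive rationals and
$e,e'$ integers, with all numerators and denominators at most $2^L$ in absolute
value. Then $|e\log r-e'\log r'|$ is either $0$ or at least $2^{-O(L^3)}$.}

\medskip
Finally, let $U\subset\R^m$ be the space of vectors whose coordinates sum to
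zero on each block. The coordinates with $j\neq b(j)$ identify $U$ with $\R^p$,
and then $Aq=\sum_jq_ja_j$ for $q\in U$. Minor equations correspond to nonzero
elements of $\bigwedge^nU$, with $q_1\wedge\cdots\wedge q_n$ giving the
equation $\det(Aq_1,\ldots,Aq_n)=0$.

For $J\subseteq[m]$, let $U_J\subseteq U$ consist of the vectors supported on
$J$. If $\dim U_J\geq n$, the non-empty sets $B_i\cap J$ form a shape, and its
minor equations are minor equations for $A$, because
$\bigwedge^nU_J\subseteq\bigwedge^nU$.

We say $F$ is in {\bf general position} if $A$ has rank $\min\{n,\dim U_J\}$ on
$U_J$ for every $J$. This holds unless $A$ satisfies one of at most $2^m$ fixed
minor equations. Indeed, for each $J$ take $n$ independent vectors of $U$ that
either lie in $U_J$ or include a basis of $U_J$. When $n=k=1$, general position
is automatic.

\section{The Proofs of Theorems \ref{thm:dioph} and \ref{thm:main}}
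\label{sec:proofs}
At a degenerate root, suitably scaled terms of $F$ form a vector in the kernel
of $A$. This is the Horn--Kapranov description of the discriminant
\cite{kapranov}. We begin with the case where no term is negligible.

Assume $p>n$ until the end of the proof of Proposition \ref{prop:balanced}. Let
$W(s)$ be the set of real points $\zeta=(c,a,z,u)$, with $c\in\R^m$,
$a\in(\R^n)^m$, $z\in\R^n$, and $u\in U$, such that
\begin{itemize}
\item $Au=0$, and all coordinates of $\zeta$ lie in $[-2^s,2^s]$;
\item $|z|\geq 2^{-s}$, and $|c_j|,|u_j|\geq 2^{-s}$ for all $j$;
\item $|a_j-a_l|\geq 1$ whenever $j\neq l$ lie in the same block.
\end{itemize}
This set is compact, has complexity $\poly(s)$, and grows with $s$. Define
$h:W(s)\to\R^p$ by
\[ h_j(\zeta):=\log\left|\frac{u_j}{c_j}\right|
-\log\left|\frac{u_{b(j)}}{c_{b(j)}}\right|-(a_j-a_{b(j)})\cdot z
\qquad(j\neq b(j)).\]
The map $h$ is $2^{O(s)}$-Lipschitz, its graph is tame of degree $\poly(s)$,
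and its partial derivatives are rational functions.

To prove Assertion (3) at the same time, we fix $\gamma\in\{1,2\}$, where
$\gamma=2$ is allowed only if $n=k=1$ and $m\geq 4$. A
{\bf $\gamma$-condition} is a system of $\gamma$ linearly independent minor
equations.

\subsection{Exact Singularities Along a Curve}
\begin{lemma}\label{lem:ax}
Let $\zeta(t)=(c,a,z,u)(t)$ be an analytic map from an open interval to $W(s)$.
Suppose that $c(t)$ and $a(t)$ are algebraic over $\R(t)$ and that
$h(\zeta(t))$ is constant. Then $A(t)$ satisfies some $\gamma$-condition
identically.
\end{lemma}

\noindent{\bf Proof:} Let $\K$ be the algebraic closure of $\R(t)$ in the field
of real meromorphic functions on the interval. We may assume that $A$ has rank
$n$ over $\K$. (For $\gamma=1$ we are done otherwise, and for $\gamma=2$ this
holds because the $a_j$ are distinct.) Put
\[ \Lambda:=\{q\in U\cap\Q^m \mid (Aq)\cdot z\text{ is constant}\},
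\qquad r:=\dim_\Q\Lambda.\]
Let $\rho$ be the dimension of the $\K$-span of $A\Lambda$, and let $\theta$ be
the transcendence degree over $\K$ of the ratios $u_j/u_1$. The kernel of $A$
is defined over $\K$ and has dimension $p-n$, so $\theta\leq p-n-1$. The vector
$z$ satisfies $\rho$ independent affine equations over $\K$, so its
transcendence degree over $\K$ is at most $n-\rho$.

Put $y_j:=(a_j-a_{b(j)})\cdot z$. Since $h$ is constant, $e^{y_j}$ is a
constant multiple of $u_jc_{b(j)}/(u_{b(j)}c_j)$. Hence all $y_j$ and $e^{y_j}$
lie in a field of transcendence degree at most $1+(n-\rho)+\theta$ over $\R$.
Some $p-r$ of the $y_j$ are $\Q$-linearly independent modulo constants. If
$r<p$, Ax's Theorem therefore gives
\begin{equation}\label{eq:ax}
r\ \geq\ \rho+(p-n-\theta)\ \geq\ \rho+1.
\end{equation}
If $r=p$, then $\rho=n<p$, so again $r\geq\rho+1$.

\medskip\noindent\fbox{\bf Case 1: $\gamma=1$.} Suppose $\rho<n$. Take $\rho+1$
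independent vectors of $\Lambda$ and extend them to $n$ independent vectors
$q_1,\ldots,q_n$ of $U$. Then $\det(Aq_1,\ldots,Aq_n)\equiv 0$, which is a
minor equation.

Suppose $\rho=n$. Choose independent $q_0,\ldots,q_n\in\Lambda$ whose images
under $A$ span $\K^n$. The constants $\kappa_l:=(Aq_l)\cdot z$ are not all
zero, since $z\neq 0$. In the square matrix with columns $(\kappa_l,Aq_l)$, the
first row is a linear combination of the others. So
\[ \sum_{l=0}^n(-1)^l\kappa_l
\det(Aq_0,\ldots,\widehat{Aq_l},\ldots,Aq_n)\equiv 0.\]
This minor equation is non-trivial, because the corresponding wedge products of
the $q_l$ are linearly independent.

\medskip\noindent\fbox{\bf Case 2: $\gamma=2$.} The linear map
$q\mapsto(Aq)z$ from $\Lambda\otimes\R$ to $\R$ has rank at most $\rho$, and
each $q$ in its kernel gives a minor equation $Aq\equiv 0$. So it suffices to
show that $r\geq\rho+2$. This is clear if $r=p$, since $p\geq 3$ and
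$\rho\leq 1$.

Otherwise \eqref{eq:ax} provides a nonzero integer vector $q\in\Lambda$, and
then $u^q:=\prod_ju_j^{q_j}$ lies in $\K$. The kernel of $A$ is cut out in
$\K^m$ by $\sum u_j=\sum a_ju_j=0$. A nonzero vector of the form
$(\alpha+\beta a_j)_{j\in[m]}$ has at least $m-1\geq 3$ nonzero entries. So the
coordinate functions on this kernel are nonzero and pairwise non-proportional.
By unique factorization, $u^q$ is a non-constant rational function on the
projectivized kernel, which has dimension $p-2$. As its value at $u$ lies in
$\K$, the point $u$ is not generic over $\K$. Thus $\theta\leq p-3$, and
\eqref{eq:ax} gives $r\geq\rho+2$. \qed

\subsection{From Exact to Approximate Singularities}
The next lemma turns a qualitative statement about all the fibers of $h$ into a
quantitative one about the region where $h$ is small.

\begin{lemma}\label{lem:transfer}
There is a constant $C$ with the following property. Let $W\subseteq W(s)$ be
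compact, semi-algebraic, and of complexity at most $s$. Let $\pi$ be the
projection onto $d\geq 1$ of the coordinates. Suppose that
$\pi(W\cap h^{-1}(\kappa))$ has empty interior for every $\kappa\in\R^p$. Then
\[ \vol\ \pi\left(W\cap\{|h|\leq 2^{-s^C}\}\right)\leq 2^{-s}.\]
\end{lemma}

\noindent{\bf Proof:} We use induction on $e:=\dim W$, the claim being trivial
for $e<d$. Let $Z$ be the set of points near which $W$ is a $C^1$ manifold of
dimension $e$ and the restrictions of $dh$ and of $(dh,\pi)$ to its tangent
spaces have constant rank. Then $W':=W\setminus Z$ is compact and has dimension
less than $e$. By (S1), its complexity is at most some $s'=\poly(s)$, and we
take $s'\geq s+2$. Let $C'$ be the constant for dimensions below $e$, and put
\[ \eta':=2^{-(s')^{C'}},\qquad \delta:=2^{-C_0s}\eta',\]
where $C_0$ is a large integer constant. Let
$Z_\delta\subseteq Z$ be the compact set of points of $W$ at distance at least
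$\delta$ from $W'$. (If $W'$ is empty, then $Z_\delta=W$.) Let
$0<\eta\leq\eta'/2$. We bound the contributions of $W\setminus Z_\delta$ and of
$Z_\delta$ separately.

\medskip\noindent\underline{\bf Near $W'$:} Since $h$ is
$2^{O(s)}$-Lipschitz, each point of $W\setminus Z_\delta$ with $|h|\leq\eta$ is
within $\delta$ of $W'\cap\{|h|\leq\eta'\}$. By induction, the projection of
the latter set has volume at most $2^{-s-2}$. By Lemma \ref{lem:thick}, its
$\delta$-neighborhood has volume at most $2^{-s-1}$ if $C_0$ is large enough.

\medskip\noindent\underline{\bf Away from $W'$:} Let $\zeta\in Z$, with tangent
space $T$. By the constant rank theorem, the fiber of $h|_Z$ through $\zeta$ is
locally a manifold with tangent space $T\cap\ker dh$. By hypothesis, $\pi$
cannot map this space onto $\R^d$. So there are $\vartheta\in\R^d$ and
$\mu\in\R^p$ with
\begin{equation}\label{eq:covector}
|\vartheta|_\infty=1\qquad\text{and}\qquad
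\vartheta\cdot\pi=\mu\cdot dh\ \text{ on }T.
\end{equation}
Let $\nu(\zeta)$ be the least possible value of $|\mu|_\infty$. As $(dh,\pi)$
has locally constant rank, a solution of \eqref{eq:covector} extends
continuously to nearby points. So $\nu$ is locally bounded on $Z$, hence
bounded on $Z_\delta$. The set $\nu(Z_\delta)$ has complexity $\poly(s)$ by
(S1). By (S3), we get $\nu\leq\nu_0$ on $Z_\delta$ for some
$\nu_0=2^{\poly(s)}$.

Put $X:=\pi(Z_\delta\cap\{|h|\leq\eta\})$. By (T2), choose a section
$\sigma:X\to Z_\delta\cap\{|h|\leq\eta\}$ that is tame of degree $\poly(s)$. It
is $C^1$ on an open subset $X^\circ\subseteq X$ of full measure. Pulling back
\eqref{eq:covector} by $\sigma$ gives $\vartheta=\mu\cdot d(h\circ\sigma)$, so
\[ \sum_{i,j}|\partial_i(h_j\circ\sigma)|\geq 1/\nu_0
\qquad\text{on }X^\circ.\]
On a line parallel to the $i$-th axis, the set where
$\partial_i(h_j\circ\sigma)\neq 0$ consists of $\poly(s)$ intervals, by (T2).
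On each of them $h_j\circ\sigma$ is monotone, with values in $[-\eta,\eta]$.
Fubini's theorem now gives
$\int_{X^\circ}|\partial_i(h_j\circ\sigma)|\leq 2^{O(s)}\eta$. Hence
$\vol(X)\leq 2^{O(s)}\nu_0\eta$, and this is at most $2^{-s-1}$ for a suitable
$\eta=2^{-\poly(s)}$. \qed

\subsection{Descending on Dimension: The Proof of Theorem \ref{thm:dioph}}
\begin{prop}\label{prop:balanced}
There is a constant $C$ such that, for each $s$, some list of at most $s^C$
$\gamma$-conditions has the following property. If
$\zeta=(c,a,z,u)\in W(s)$, the entries of $c$ and $a$ are integers, and
$|h(\zeta)|\leq 2^{-s^C}$, then $A$ satisfies a condition in the list.
\end{prop}

\noindent{\bf Proof:} We prove the statement with the extra hypothesis
$(c,a)\in V$, where $V$ is any semi-algebraic set of complexity at most $s$ and
dimension at most $d$. The list may depend on $V$, and the constant on $d$. We
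use induction on $d$, and at the end take $V$ to be the whole space.

Since $W(s)$ grows with $s$, we may replace $s$ by $\poly(s)$ a bounded number
of times. By (S2) it then suffices to treat a single $d$-dimensional cell
$\Gamma$, with its coordinate projection $\pi$ to $\R^d$. If some
$\gamma$-condition holds on all of $\Gamma$, we put it in the list and are
done. This covers $d=0$, because a single matrix satisfies at least
$\binom{p}{n}-1\geq\gamma$ independent minor equations.

So assume that $d\geq 1$ and that no $\gamma$-condition holds on all of
$\Gamma$. By analyticity, none holds on a non-empty open subset of $\Gamma$.
Let $W$ be the compact set of $\zeta\in W(s)$ with $(c,a)$ in the closure of
$\Gamma$.

We claim that $W$ and $\pi$ satisfy the hypothesis on fibers in Lemma
\ref{lem:transfer}. Suppose instead that $\pi(W\cap h^{-1}(\kappa))$ has
interior points. The frontier of $\Gamma$ has dimension less than $d$, so the
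part of this fiber lying over $\Gamma$ also has a projection with interior
points. This part is bounded and semi-analytic. By stratification and Sard's
theorem, it has an analytic section over some ball $B\subseteq\pi(\Gamma)$.

Choose finitely many points of $B$ such that no $\gamma$-condition holds at all
of them. This property survives small perturbations of the points. By
Weierstrass approximation, there is therefore a polynomial path in $B$ along
which no $\gamma$-condition holds identically. Composing this path with the
section gives a curve that contradicts Lemma \ref{lem:ax}. The claim follows.

The set $X:=\pi(W\cap\{|h|\leq\eta\})$ is tame of degree at most some
$s_1=\poly(s)$, with $s_1\geq s$ and {\bf $s_1$ independent of $\eta$}. Apply
Lemma \ref{lem:transfer} with a sufficiently large power of $s_1$ in place of
$s$. For a suitable $\eta=2^{-\poly(s)}$, it shows that $\vol(X)$ is small
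enough for Lemma \ref{lem:interp}. We obtain a nonzero integer polynomial $P$,
of degree and bit size $\poly(s)$, that vanishes on $X\cap\Z^d$. All integer
points of $\Gamma$ under consideration thus lie in
$\Gamma\cap\{P\circ\pi=0\}$. This set has complexity $\poly(s)$ and dimension
less than $d$, so the induction hypothesis applies. \qed

\medskip
We now return to arbitrary shapes and remove the negligible terms. For
$J\subseteq[m]$ with $\dim U_J>n$, write $W_J(s)$ and $h_J$ for the objects
attached to the shape formed by the non-empty sets $B_i\cap J$.

\begin{lemma}\label{lem:dominant}
Fix an integer $C_1\geq 4$ and a sufficiently large integer $C_0$. Put
$s_0:=C_0L$ and $s_{l+1}:=s_l^{C_1}$. Let $F$ have height at most $2^L$, be in
general position, and be $2^{-s_{m+1}}$-singular at $z$. Assume that
$|z|\geq 2^{-L}$ or $F(\one)\neq 0$. Then $|z|\geq 2^{-s_0}$, and there are
$l\in\{0,\ldots,m\}$, $J\subseteq[m]$, and $u$ such that
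\[ \dim U_J>n,\qquad \zeta:=(c_J,a_J,z,u)\in W_J(2s_l),\qquad
|h_J(\zeta)|\leq 2^{-s_{l+1}/2}.\]
If $k=1$, then moreover $|w_j(z)|\leq 2^{-s_{l+1}}$ for $j\notin J$, and the
$u_j/c_j$ with $j\in J$ all have the same sign.
\end{lemma}

\noindent{\bf Proof:} If $F(\one)\neq 0$, then $|v(0)|\geq 1$. As $v$ is
$2^{O(L)}$-Lipschitz, $|z|\geq 2^{-s_0}$ holds under either assumption.

Take $\lambda$ as in the definition of singularity, and put
$u'_j:=\lambda_iw_j(z)$ for $j\in B_i$. Then
$k^{-1/2}\leq\max_j|u'_j|\leq 2^L$. The block sums of $u'$ and the vector
$\sum_ju'_ja_j$ have norm at most $2^{-s_{m+1}}$. One of the $m+1$ disjoint
intervals $[2^{-s_{l+1}},2^{-s_l})$ contains none of the $m$ numbers $|u'_j|$.
Fix such an $l$, and let $J:=\{j\mid |u'_j|\geq 2^{-s_l}\}$, which is not
empty.

The vector $(u'_j)_{j\in J}$ satisfies the integer linear equations defining
$U_J\cap\ker A$ up to an error $2^{O(L)-s_{l+1}}$. By Cramer's Rule, it is
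within $2^{s_0-s_{l+1}}$ of an exact solution $u$. Hence
\[ |u_j/u'_j-1|\leq 2^{2s_l-s_{l+1}}\qquad(j\in J).\]
In particular $u\neq 0$, so $A$ is not injective on $U_J$. By general position,
$\dim U_J>n$ and $A$ has rank $n$ on $U_J$.

For $j,j'\in J$ in the same block,
\[ (a_j-a_{j'})\cdot z=\log|u'_j/c_j|-\log|u'_{j'}/c_{j'}|=O(s_l).\]
These differences of exponents span $\R^n$, so Cramer's Rule gives
$|z|\leq 2^{O(L)}s_l\leq 2^{2s_l}$. Thus $\zeta\in W_J(2s_l)$. The last two
displays also give the bound on $h_J(\zeta)$. When $k=1$ we have
$\lambda=\pm 1$, and the final statement follows. \qed

\pf{The Proof of Theorem \ref{thm:dioph}} Let $C$ work in Proposition
\ref{prop:balanced} for all subsets $J$ with $\dim U_J>n$, with $\gamma=1$.
Choose $C_1\geq\max\{4,2C+1\}$, so that $s_{l+1}/2\geq(2s_l)^C$. Our list
consists of the equations that ensure general position, together with the lists
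of Proposition \ref{prop:balanced} for all these $J$ and for
$s=2s_0,\ldots,2s_m$. It has $\poly(L)$ members, and $s_{m+1}=\poly(L)$. If $A$
satisfied none of them, and $F$ were $2^{-s_{m+1}}$-singular at a point covered
by the theorem, then Lemma \ref{lem:dominant} would contradict Proposition
\ref{prop:balanced}. \qed

\subsection{Detecting Roots: The Proof of Assertions (1), (2), and (4)}
\label{sub:alg}
The algorithm never needs to know the lists. It looks for a numerical
certificate and otherwise calls a {\bf dense method}. By this we mean: multiply
the $f_i$ by Laurent monomials to bring their degrees down to $O(D(A))$, and
apply (S1). This takes time $\poly(D(A),L)$. When $n=k=1$ we use Sagraloff's
algorithm \cite[Thm.~1]{sagraloff} instead, which takes time
$D(A)\,\poly(L)$.

For an integer $K\geq 1$ and $y\leq 0$, let $E_K(y)$ be $0$ if $y<-4K$, and
otherwise the Taylor polynomial of $e^y$ of degree $40K$. Then
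$|E_K(y)-e^y|\leq 2^{-4K}$. Replacing $\exp$ by $E_K$ in the definition of the
$w_j$ gives piecewise polynomial approximations $\tilde v$ and $\tilde M$ on
all of $\R^n$. Their errors are at most $2^{O(L)-4K}$, and their graphs have
complexity $\poly(K,L)$.

\medskip\noindent{\bf Algorithm {\tt PositiveRoot}}\\
{\bf Input:} A system $F$, and the least $L\geq 2$ such that $F$ has height at
most $2^L$.\\
{\bf Output:} Whether $F$ has a root in $\R^n_+$.\\
{\bf Description:}
\begin{enumerate}
\item[0.] Put $K:=L^C+2$ and $\eta:=2^{-K}$, where $C$ is a sufficiently large
integer for which Theorem \ref{thm:dioph} holds.
\item[1.] If $F(\one)=0$, answer {\tt Yes}.
\item[2.] If no $z$ has $|\tilde v(z)|\leq\eta^3/2$, answer {\tt No}.
\item[3.] If some $z$ has $|\tilde v(z)|\leq\eta^3/2$ and
$|\lambda^T\tilde M(z)|\geq 2\eta$ for all unit vectors $\lambda$, answer
{\tt Yes}.
\item[4.] Otherwise use the dense method.
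\end{enumerate}

\noindent\underline{\bf Correctness:} The errors in $\tilde v$ and $\tilde M$
are at most $\eta^3/4$, so Step 2 is correct. At a point $z$ as in Step 3, we
have $|v(z)|\leq\eta^3$, and $M(z)$ has a right inverse $R$ of norm at most
$1/\eta$. Define $\Phi:\R^n\to\R^k$ by
$\Phi_i(t):=\sum_{j\in B_i}w_j(z)e^{a_j\cdot t}$. Then $\Phi(0)=v(z)$,
$d\Phi(0)=M(z)$, and $d\Phi$ is $2^{O(L)}$-Lipschitz on $|t|\leq 2^{-L}$.

On the ball $|y|\leq 2\eta^3$, the map $y\mapsto y-\Phi(Ry)$ has derivative of
norm at most $2^{O(L)}\eta\leq 1/2$, and it moves $0$ by at most $\eta^3$. So
it is a contraction of this ball. Its fixed point gives a zero of $\Phi$, and
hence a positive root of $F$.

\medskip\noindent\fbox{\bf The Proof of Assertion (1):} Steps 0--3 take time
$\poly(L)$, by (S1). If Step 4 is reached, then $F(\one)\neq 0$ and $F$ is
$3\eta$-singular somewhere. As $3\eta\leq 2^{-L^C}$, the matrix $A$ then
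satisfies an equation from Theorem \ref{thm:dioph}. For the list in
Assertion (1), take the union of the lists of Theorem \ref{thm:dioph} for
$2,\ldots,L$. It includes the equations for general position.

To find roots in $(\R^*)^n$ or $\R^n$, substitute $x_i\mapsto\sigma_ix_i$ for
each $\sigma\in\{-1,0,1\}^n$ and look for positive roots. If no $\sigma_i$ is
zero, then $A$ and the height are unchanged. If some $\sigma_i$ is zero, let
$J$ index the surviving terms. Their exponents lie in a proper coordinate
subspace, so $A$ has rank less than $n$ on $U_J$. In general position, $A$ is
therefore injective on $U_J$. The ratios of the surviving monomials to one
chosen monomial in their block then take arbitrary positive values,
independently. So there is a positive root exactly when every nonzero surviving
polynomial has coefficients of both signs. If $F$ is not in general position,
we use the dense method for these $\sigma$. \qed

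\medskip\noindent\fbox{\bf The Proof of Assertion (2):} Let $C$ be as in
Assertion (1), and put $\eps':=\eps/(C+1)$. Let $\cE_\eps$ consist of the
matrices $A$ that satisfy an equation in the $L$-th list for some
$L\leq D(A)^{\eps'}$. A minor equation is a nonzero polynomial of degree $n$ in
the entries of $A$. So it has at most $n(2D+1)^{np-1}$ integer solutions with
$D(A)\leq D$. Summing over the lists with $L\leq D^{\eps'}$ gives the bound
$O(D^{np-1+\eps})$.

Now let $F$ have $A\notin\cE_\eps$, and let $L$ be as in the algorithm. If
$L\leq D(A)^{\eps'}$, Assertion (1) applies. Otherwise $D(A)<L^{1/\eps'}$, and
even the dense method takes time polynomial in $L$. \qed

\medskip\noindent\fbox{\bf The Proof of Assertion (4):} Take
$L:=\lceil\tau+\log_2D\rceil+2$. Each equation in the $L$-th list holds for at
most $D^{m-2}$ of the $\binom{D}{m-1}$ supports. So some equation holds with
probability $O(L^C/D)$, and this event does not involve the coefficients. In
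that event the running time is at most $D\,\poly(L)$. Otherwise it is
$O(L^C)$. \qed

\subsection{Codimension Two: The Proof of Assertion (3)}
Now let $F=(f)$, with $n=k=1$ and $m\geq 4$. A $2$-condition defines a subspace
of codimension $2$. Proposition \ref{prop:balanced} with $\gamma=2$ handles the
points where at least four terms dominate. It remains to handle three dominant
terms exactly.

For a triple $J\subset[m]$, let $f_J$ be the sum of the corresponding terms of
$f$. Write these terms as $c'_ix^{\alpha_i}$, with
$\alpha_1<\alpha_2<\alpha_3$. The space $U_J\cap\ker A$ is spanned by
\[ \beta:=(\alpha_3-\alpha_2,\ \alpha_1-\alpha_3,\ \alpha_2-\alpha_1).\]
Put $r_i:=\beta_ic'_1/(\beta_1c'_i)$ for $i=2,3$. Then $e^z$ is a double root
of $f_J$ exactly when $e^{(\alpha_i-\alpha_1)z}=r_i$ for $i=2,3$. Let $\cT$ be
the set of triples $J$ for which $f_J$ has a positive double root
$e^{z_J}\neq 1$. For $J\in\cT$, the AM-GM inequality shows that $f_J\geq 0$ on
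$\R_+$ if $c'_1>0$, and $f_J\leq 0$ on $\R_+$ if $c'_1<0$.

Let $e_2,e_3$ be the coprime positive integers with
\begin{equation}\label{eq:res}
e_3(\alpha_2-\alpha_1)=e_2(\alpha_3-\alpha_1).
\end{equation}
Then $J\in\cT$ exactly when $r_2$ and $r_3$ are positive, $r_2\neq 1$, and
$r_2^{e_3}=r_3^{e_2}$. In that case $r_i=\varrho^{e_i}$ for some positive
rational $\varrho\neq 1$, which forces $e_2,e_3=O(L)$. So $\cT$ can be computed
in polynomial time, and for $J\in\cT$ the equation \eqref{eq:res} is one of
$O(L^2)$ possibilities.

\begin{lemma}\label{lem:triple}
There is a constant $C$ such that, for each $L$, some list of at most $L^C$
$2$-conditions has the following property. Suppose that $f$ has height at most
$2^L$, that $f(1)\neq 0$, and that $A$ satisfies no condition in the list. If
$f$ is $2^{-L^C}$-singular at $z$, then some $J\in\cT$ has
$|z-z_J|\leq 2^{-L}$ and $|w_j(z)|\leq 2^{-L}$ for all $j\notin J$.
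\end{lemma}

\noindent{\bf Proof:} Follow the proof of Theorem \ref{thm:dioph}, using
$\gamma=2$ for the subsets with at least four elements. The set $J$ supplied by
Lemma \ref{lem:dominant} must then be a triple, and $u$ is proportional to
$\beta$. The conclusions of that lemma give $r_i>0$ and
\[ |\log r_i-(\alpha_i-\alpha_1)z|\leq 2^{1-s_{l+1}/2}\qquad(i=2,3).\]
Hence $|(\alpha_3-\alpha_1)\log r_2-(\alpha_2-\alpha_1)\log r_3|
\leq 2^{L+2-s_{l+1}/2}$. Since $s_{l+1}\geq(C_0L)^4$, Baker's Theorem shows
that this linear form vanishes. So $f_J$ has a double root $e^{z_J}$ with
$|z-z_J|\leq 2^{1-s_{l+1}/2}$. Finally, $z_J\neq 0$ because
$|z|\geq 2^{-s_0}$. \qed

\medskip
For $J\in\cT$, let $v_J$ be the function $v$ attached to the polynomial
$f-f_J$. Thus $v_J(z)$ has the sign of $(f-f_J)(e^z)$. We apply Theorem
\ref{thm:dioph} to the pair
\[ \left(x^{\alpha_2-\alpha_1}-r_2,\ \ f-f_J\right),\]
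with the denominator of $r_2$ cleared. This system has height $2^{O(L)}$ and
does not vanish at $1$. It has two equations in one variable, so it is
$|v_J(z_J)|$-singular at $z_J$. Hence, for some $L_1=\poly(L)$ with
$L_1\geq L$,
\begin{equation}\label{eq:gap}
|v_J(z_J)|>2^{-L_1},
\end{equation}
unless the exponents satisfy one of $\poly(L)$ non-trivial linear equations.
These equations do not involve $\alpha_3$, whereas \eqref{eq:res} does. So
\eqref{eq:gap} holds for all $J\in\cT$ unless $A$ satisfies one of $\poly(L)$
$2$-conditions.

Put $L_2:=C_2L_1$ for a large integer constant $C_2$. Let
$\delta=2^{-\poly(L)}$ be small enough for the estimates below. Using the
functions $E_K$, form approximations $\tilde v$ and $\tilde v_J$ with error at
most $\delta$. We replace Steps 0--3 of Algorithm {\tt PositiveRoot} by the
following.
\begin{enumerate}
\item[1$'$.] If $f(1)=0$, answer {\tt Yes}. Otherwise, replacing $f$ by $-f$ if
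necessary, make its lowest term positive.
\item[2$'$.] Approximate each $v_J(z_J)$, for $J\in\cT$, within $\delta$.
Answer {\tt Yes} if one of these approximations is less than $-\delta$, or if
$\tilde v(z)<-\delta$ for some $z$.
\item[3$'$.] Answer {\tt No} if every $z$ satisfies either $\tilde v(z)>\delta$,
or $\tilde v_J(z)>\delta$ for some $J\in\cT$ with $f_J\geq 0$ on $\R_+$.
\end{enumerate}
These steps take polynomial time. In Step 2$'$, the polynomial $f$ takes a
negative value on $\R_+$ and is positive near $0$, so it has a positive root.
In Step 3$'$, it is positive on all of $\R_+$. So the answers are correct.

\medskip\noindent\fbox{\bf The Proof of Assertion (3):} Suppose that $A$ avoids
the $2$-conditions needed for \eqref{eq:gap}, and those of Lemma
\ref{lem:triple} with $L_2$ in place of $L$. We show that one of the three
steps gives an answer. If not, then $v\geq-2\delta$ everywhere, and the test in
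Step 3$'$ fails at some $z$. In particular, $v(z)\leq 2\delta$.

Put $G(t):=\sum_jw_j(z)e^{a_jt}$. For $|t|\leq 2^{-L}$, the value $G(t)$ is
$v(z+t)$ times a factor between $1/3$ and $3$, so $G(t)\geq-6\delta$. On this
interval the first three derivatives of $G$ are at most $2^{O(L)}$ in absolute
value. Taylor's formula at $t=\pm\sqrt\delta$ gives
$|G'(0)|\leq 2^{O(L)}\sqrt\delta$. So $f$ is $2^{O(L)}\sqrt\delta$-singular at
$z$. By Lemma \ref{lem:triple}, some $J\in\cT$ has $|z-z_J|\leq 2^{-L_2}$ and
$|w_j(z)|\leq 2^{-L_2}$ for all $j\notin J$.

Since Step 2$'$ gave no answer, $v_J(z_J)\geq-2\delta$, and \eqref{eq:gap}
gives $v_J(z_J)>2^{-L_1}$. As $v_J$ is $2^{O(L)}$-Lipschitz,
$v_J(z)>2^{-L_1-1}>2\delta$. The test in Step 3$'$ failed at $z$, so we must
have $f_J\leq 0$ on $\R_+$.

The terms of $f_J$ at $e^{z_J}$ therefore form a negative multiple of $\beta$.
Also,
\[ \sum_i\beta_i\alpha_i^2
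=(\alpha_2-\alpha_1)(\alpha_3-\alpha_1)(\alpha_3-\alpha_2)
\geq\max_i|\beta_i|.\]
The largest $|w_j(z)|$ is at least $1$, so its index lies in $J$. It follows
that $G''(0)\leq-1+2^{O(L)-L_2}\leq-1/2$. For $t=2^{-C_3L}$, with $C_3$ a large
constant, Taylor's formula now gives
\[ G(t)\leq 2\delta+2^{O(L)}\sqrt\delta-t^2/5<-6\delta,\]
a contradiction.

Negative roots are found from $f(-x)$, which has the same difference matrix,
and a root at $0$ is visible from the support. As before, we take the union of
the lists for $2,\ldots,L$. A subspace of codimension $2$ in $\R^{m-1}$ has
$O(D^{m-3})$ integer points with $D(A)\leq D$, so the proof of Assertion (2)
gives the improved count. Each such subspace lies in a hyperplane, so the
modified algorithm still satisfies Assertions (1), (2), and (4). \qed

\section{The Proof of Lemma \ref{lem:interp}}\label{sec:interp}
This is the auxiliary polynomial argument of \cite{wilkie,bnz}, with room left
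for an error term. Put
\[ R:=2^{s+2d},\qquad g:=5\,d!\,(4(s+2d))^{d-1},\qquad r:=4g(s+2d),\qquad
\delta:=R^{-5g}.\]
Then $2^r=R^{4g}$. The number $N$ of monomials of degree at most $g$ in $d$
variables satisfies
\[ 5r^{d-1}\leq g^d/d!\leq N\leq R^g.\]

If $C$ is large, then $\vol(X)<\delta^d$. So every point of $X$ is within
$\delta$ of the boundary of $X$, in the sup norm. This boundary is tame of
degree $\poly(s)$ and has dimension less than $d$. By (T3) and rescaling, there
are $\poly(s)$ maps $\phi:(0,1)^{d-1}\to[-2^s,2^s]^d$, with derivatives of
order at most $r$ bounded by $2^{s+1}$, such that each point of $X$ is within
$2\delta$ of one of their images. It suffices to find one polynomial for each
$\phi$ and multiply these together.

For a $C^r$ function $\psi$ on $(0,1)^{d-1}$, put
$\|\psi\|:=\sup_t\sum_{|\alpha|\leq r}|\partial^\alpha\psi(t)|/\alpha!$. This
norm is submultiplicative, and each coordinate of $\phi$ has norm at most
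$2^{s+1}e^{d-1}\leq R$. So if $P$ has degree at most $g$ and coefficients at
most $R^g$ in absolute value, then $\|P\circ\phi\|\leq R^{3g}$.

There are more than $R^{gN}$ such polynomials with coefficients in
$\{0,\ldots,R^g\}$. For each, record the Taylor coefficients of $P\circ\phi$ of
order less than $r$ at the center of the cube. There are at most $r^{d-1}$ of
these, and they lie in $[-R^{3g},R^{3g}]$. Split this interval into at most
$R^{5g}$ intervals of length $R^{-g}$. Since $N\geq 5r^{d-1}$, two distinct
polynomials have all their recorded coefficients in the same intervals. Let $P$
be their difference. Taylor's formula gives
\[ |P\circ\phi|\leq 2^{d-1}R^{-g}+2^{-r}R^{3g}\leq 2^dR^{-g}
\qquad\text{on }(0,1)^{d-1}.\]

On $[-2^s,2^s]^d$ we have $\sum_i|\partial_iP|\leq gNR^{2g}\leq R^{4g}$. So if
$x\in X\cap\Z^d$ is within $2\delta$ of the image of $\phi$, then
$|P(x)|\leq(2^d+2)R^{-g}<1$. As $P(x)$ is an integer, it is zero. \qed

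\end{document}
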